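\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\QED}[1]{\mbox{ }\hfill Q.E.D. (#1)\medskip}

\title{Halting Times of Multihead Transfinite Turing Machines: a Direct Proof of the $\Pi_3$-Reflection Characterisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Welch proved that for Infinite Time Turing machines with several independent heads, and likewise for Ordinal Turing machines, a limit of halting times fails to be a halting time exactly when it is $\Pi_3$-reflecting. We give a simpler proof, without fine structure or the Theory Machine. The halting computations supply a non-repeating list of integers. These give permanent names to constructible sets, and a spare head then need only watch whether least witnesses settle down. For Infinite Time machines the proof includes the inadmissible case. For Ordinal machines we quote a theorem of Carl, solely to know that the start of a gap is closed under multiplication.
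\end{abstract}

\section{Introduction}

Hamkins and Lewis \cite{HL} found that the halting times of Infinite Time Turing machines (ITTMs) have gaps, and that no admissible ordinal above $\omega$ is a halting time. Welch \cite{W09} showed that each gap begins at an admissible. These results concern machines with one head. For the multihead form of Koepke's Ordinal Turing machines (OTMs) \cite{K}, Carl \cite{C} showed that $\omega_1^{\mathrm{ck}}$ is a halting time, that gaps begin at admissible limits of admissibles, and that no $\Sigma_2$-admissible is a halting time. He credits the last result also to Reitz and Warner.

\begin{definition}
Fix one of the two models. An ordinal is \emph{clockable} if it is the halting time of a program on an integer input. It \emph{starts a gap} if it is a limit of clockable ordinals but is not clockable.
\end{definition}

Since $0$ and successors of clockables are clockable, the ordinals that start gaps are just the first points of the maximal intervals of non-clockables. They were identified in the main theorem of Welch's paper \cite[Theorem 2.1]{W21}, which we reprove here.\medskip

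\noindent\textbf{Theorem \ref{main}} (Welch) \emph{For multihead ITTMs, and for multihead OTMs:}

\emph{(a) No $\Pi_3$-reflecting ordinal is clockable.}

\emph{(b) Only $\Pi_3$-reflecting ordinals start gaps, so every other limit of clockables is clockable. The first gap begins at the least $\Pi_3$-reflecting ordinal.}\medskip

The proof in \cite{W21}, the only one known to us, obtains (a) by cases on the positions of the heads. For (b) it runs the Theory Machine of Friedman and Welch \cite{FW}, or for OTMs Koepke's truth machine. The Theory Machine keeps overwriting its code for a level of $L$, so at limits the code has to be recovered from a liminf of $\Sigma_2$-theories. Skolem functions and the standard parameter then turn a failure of reflection into a cofinal map, whose approximations converge by admissibility. Inadmissible ordinals are handled by \cite[Theorem 50]{W09} for ITTMs, and are left to the reader for OTMs.

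In our proof the code for $L_t$ is never overwritten. If $\beta$ starts a gap, then a machine can list $\beta$ distinct integers in time $\beta$. Using one for each level, it builds an increasing chain of structures $M_t\cong L_t$ on subsets of $\omega$, and at a limit their union is already on the tape. Witnesses are now integers, so a least witness settles as soon as finitely many rivals have been refuted. This argument serves for both models. Part (a) reduces to the remark that the value of a liminf is specified by a $\Pi_3$ formula.

We retain two ideas from \cite{W21}. One is to reflect the halting configuration, as was done earlier in \cite{HL,C}. The other is to signal a time by driving a spare head out to $\omega$; compare also the simulation of register machines in \cite{C}. Counting through a wellorder, building $L$ along one, and the criterion for looping come from \cite{HL}. That clockable ordinals can be written quickly, as in Lemma \ref{write}, is known: see \cite{W09,BDL} for ITTMs and \cite{C} for OTMs. We prove it directly, since quoting it would conceal much of the work. Our use of the stabilisation times of cells there goes back to \cite{W00}.\bigskip

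\noindent\textbf{Preliminaries}\medskip

A machine has finitely many binary tapes and finitely many independent heads, each serving one or more tapes. The tapes have length $\omega$ for an ITTM and $\mathrm{On}$ for an OTM. As in \cite{W21}, the state, cell values and head positions at a limit time are the liminfs of the earlier ones, except that an ITTM head with liminf $\omega$ is placed on cell $0$. An OTM head moving left from a limit cell goes to cell $0$. A machine halts as soon as its state and scanned symbols form one of a designated set of combinations. We let $P_e$ $(e<\omega)$ enumerate the programs together with their integer inputs. Each $\omega^n$ is clockable, as are sums and products of clockables (\cite{HL,C}).

We use the routine programming methods of \cite{HL}. A tape may be split into $\omega$ tracks, and limits are recognised by flags. An arithmetical operation on a real takes fewer than $\omega^2$ steps, and computing the satisfaction relation of a structure on $\omega$ takes fewer than $\omega^3$. An OTM can do the same on its first $\omega$ cells, regularly returning its head to cell $0$. Our computations proceed in \emph{rounds}, a limit round beginning at the supremum of the times of the earlier ones. When a track is updated, only the bits that differ are rewritten, so at the start of a limit round it holds the liminf of its earlier values. The ITTMs we construct need just two heads, so for ITTMs any fixed bound $h\geq2$ on the number of heads may be imposed.

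\begin{definition}
An ordinal $\alpha>\omega$ is \emph{$\Pi_3$-reflecting} if each $\Pi_3$ statement $\varphi(p)$ true in $L_\alpha$ is true in some $L_\gamma$ with $\gamma<\alpha$ and $p\in L_\gamma$.
\end{definition}

Such ordinals are admissible \cite{RA}. The one result about gaps that we quote concerns OTMs alone.

\begin{fact}[Carl \cite{C}]\label{carl}
If $\beta$ starts a gap for multihead OTMs and lies below some clockable ordinal, then $\beta$ is admissible. In particular it is closed under multiplication.
\end{fact}

\noindent\textbf{Remark: }Only the closure is used. We do not reprove it, and we note that in the arXiv version of \cite{C} it is asserted without argument. Its sole purpose here is to exclude OTM gaps at ordinals not closed under multiplication, which fall within the case left to the reader in \cite{W21}. The least non-clockable ordinal and the supremum of all clockables are closed under multiplication anyway, because products of clockables are clockable. So the whole ITTM theorem is independent of the Fact. For OTMs so are (a), the location of the first gap, and (b) at every multiplicatively closed ordinal, the admissibles included.\medskip

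Wellorders will be reflexive relations on subsets of $\omega$, and $\|x\|$ is the order type of $x$.

\begin{lemma}\label{write}
In either model there is a program which, given $e$ such that $P_e$ halts at time $\tau$, outputs a wellorder $x_e$ with $\tau\leq\|x_e\|\leq\omega^{\tau+1}$. It halts by time $\omega^2\cdot(\tau+1)$ for ITTMs, and by time $(\tau+\omega)^\omega$ for OTMs.
\end{lemma}

\pf \emph{ITTMs.} Code the snapshot of $P_e$ at time $t$ by a set $s_t\subseteq\omega$, with a column for each tape, and columns giving the state and head positions in unary. Arrange that always $0\in s_t$ and $1\notin s_t$. For limit $\lambda$ put
\[
\hat s_\lambda=\{i : i\in s_t \text{ for all sufficiently large } t<\lambda\}.
\]
This determines $s_\lambda$: one empties any head column that has become full.

We keep a track $R_w$, initially empty, for each finite sequence of integers $w=(i,j_1,\ldots,j_k)$ with $k\geq0$. In round $t\leq\tau$ we compute $s_t$ and a wellorder $X_t$. Here $X_0$ has one point and $X_{t+1}$ is the ordered sum $X_t+1$. For limit $\lambda$, $X_\lambda$ is the ordered sum of the current contents of the $R_w$, taken along a fixed $\omega$-enumeration of the $w$. We then update the tracks as follows.
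\begin{itemize}
\item If $i\notin s_t$, erase $R_w$.
\item If $i\in s_t$ and $R_w$ is empty, copy $X_t$ into it, provided that either $k=0$, or else $j_k\notin s_t$ and $R_{(i,j_1,\ldots,j_{k-1})}$ was nonempty when the round began.
\end{itemize}
The output is $X_\tau$. Each round is an arithmetical operation, which gives the time bound. Below a limit, a track is either erased cofinally often or eventually constant. Thus at the start of any round it is empty or holds an earlier $X_u$. By induction $X_t$ is a wellorder of type at most $\omega^t$.

We show by induction that $\|X_t\|\geq t$. Only a limit $\lambda\leq\tau$ needs attention. Call $w=(i,j_1,\ldots,j_k)$ \emph{good} if $i\in\hat s_\lambda$ and $j_1,\ldots,j_k\notin\hat s_\lambda$. For good sequences define times below $\lambda$ by
\begin{align*}
t_{(i)}&=\text{the least $u$ such that $i\in s_t$ for all $t\in[u,\lambda)$},\\
t_{w^\frown j}&=\text{the least $t>t_w$ such that $j\notin s_t$}.
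\end{align*}
The tracks whose index begins with $i$ are empty when round $t_{(i)}$ begins, and are not erased again before round $\lambda$. So for good $w$ the track $R_w$ receives $X_{t_w}$ and keeps it until then. Hence
\[
\|X_\lambda\|\geq\mu,\qquad\text{where }\mu=\sup\{t_w : w\text{ is good}\}.
\]
Since $(0)$ is good and $1$ can always be appended, $\mu$ is a limit ordinal.

Suppose $\mu<\lambda$. Each $j\notin\hat s_\lambda$ is absent from $s_t$ cofinally often below $\mu$. Each $i\in\hat s_\lambda$ is present throughout $[t_{(i)},\lambda)$, and $t_{(i)}<\mu$. Therefore
\[
\hat s_\mu=\hat s_\lambda=\bigcap_{\mu\leq t<\lambda}s_t .
\]
So from time $\lambda$ the run repeats its segment $[\mu,\lambda)$, and after any limit number of repetitions the liminf is again this intersection. Then $P_e$ never halts, a contradiction. Thus $\mu=\lambda$, as required.\smallskip

\emph{OTMs.} View the run as a structure $\mathfrak A=(\tau+1,<,\ldots)$, with finitely many relations giving the state, head positions and cell values at each time. (No head passes cell $\tau$.) One first order sentence says that these relations start correctly, obey the program and the limit rules, and first call for a halt at the last time. By induction on time, any wellordered model of this sentence describes the true run, and so has type $\tau+1$.

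As $\mathfrak A$ is wellordered, its elements definable without parameters form an elementary substructure. They therefore have type $\tau+1$. Name each by the least G\"odel number of a formula defining it, and let $x_e$ be the induced order on names.

Each bit of $x_e$ is decided by finitely many sentences about $\mathfrak A$. A sentence is evaluated by finitely many nested searches through $\tau+1$, with $P_e$ rerun to look up atomic facts. This takes at most $(\tau+\omega)^c$ steps for some finite $c$. We compute the bits in turn, using a flag to halt when $\omega$ of them are done. \QED{Lemma \ref{write}}

\section{Halting times of multihead machines}

\begin{theorem}[Welch]\label{main}
For multihead ITTMs, and for multihead OTMs:

(a) No $\Pi_3$-reflecting ordinal is clockable.

(b) Only $\Pi_3$-reflecting ordinals start gaps, so every other limit of clockables is clockable. The first gap begins at the least $\Pi_3$-reflecting ordinal.
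\end{theorem}

\pf (a) Let $\alpha$ be $\Pi_3$-reflecting, and suppose $P_e$ has not halted before $\alpha$. By admissibility $L_\alpha$ satisfies the $\Pi_2$ statement that there is no largest ordinal and that every ordinal is in the domain of an initial segment of the run. Over any $L_\gamma$ satisfying this, with $\omega<\gamma\leq\alpha$, the run below $\gamma$ is uniformly $\Delta_1$.

Let $g(t)$ be the value at time $t$ of the state, of a head position, or of a cell with index below $\alpha$ that is scanned at time $\alpha$. There are finitely many such $g$. The equation $\liminf_{t\to\alpha}g(t)=r$, for $r<\alpha$, is expressed in $L_\alpha$ by the $\Pi_3$ formula
\[
\forall z<r\ \exists u\ \forall t>u\ (g(t)>z)\ \wedge\ \forall u\ \exists t>u\ (g(t)\leq r).
\]
The value $r=\alpha$ can occur only for an OTM head, and is expressed by $\forall z\,\exists u\,\forall t>u\ (g(t)>z)$.

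Reflect all these statements together, with $\omega$ among the parameters, to some $\gamma<\alpha$. Every liminf less than $\alpha$ is the same at $\gamma$ as at $\alpha$. A head on cell $\alpha$ at time $\alpha$ is on cell $\gamma$ at time $\gamma$, and both times it reads blanks, since no head reaches cell $x$ before time $x$. So the state and scanned symbols agree at $\gamma$ and $\alpha$. As $P_e$ did not halt at $\gamma$, it does not halt at $\alpha$. \QED{Theorem \ref{main}(a)}

For (b) we first isolate the use of the spare head.

\begin{lemma}\label{alarm}
Suppose round $t$ of a computation produces $n_t\in\omega$, and let $\lambda$ be the least limit ordinal with $\liminf_{t\to\lambda}n_t=\omega$. With one more head, the computation can be made to halt exactly when round $\lambda$ is due to begin. This costs fewer than $\omega^2$ steps of preparation and finitely many steps per round.
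\end{lemma}

\pf On a new tape write $1$ in the cells $i$ with $0<i<\omega$, and put the new head on cell $1$. From then on, halt as soon as this head reads $0$. At the end of round $t$ move it straight to cell $n_t+1$. To do so we keep its position in unary on a work track; the liminf rule keeps this record correct.

At the start of a limit round $\mu\leq\lambda$, the liminf of its positions is $\liminf_{t\to\mu}(n_t+1)$. For $\mu<\lambda$ this is finite and positive, so the head reads $1$. For $\mu=\lambda$ it is $\omega$. The head is then on cell $0$ of an ITTM, or cell $\omega$ of an OTM, and reads $0$. \QED{Lemma \ref{alarm}}

\begin{lemma}\label{closed}
If $\beta$ starts a gap then $\omega^\beta=\beta$. Hence $\beta$ is closed under addition, multiplication and exponentiation.
\end{lemma}

\pf If the Cantor normal form of $\beta$ ended in $\omega^n$ with $n$ finite, then $\beta=\tau+\omega^n$ for some clockable $\tau$, and $\beta$ would be clockable. So $\beta$ is a multiple of $\omega^\omega$. Any such multiple $\delta$ satisfies $\omega^2\cdot\delta=\delta$.

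It suffices to show that $\omega^\tau<\beta$ whenever some $P_e$ halts at time $\tau<\beta$. The program of Lemma \ref{write} halts with output $x_e$ by time $\beta$. Indeed for ITTMs $\omega^2\cdot(\tau+1)<\omega^2\cdot\beta=\beta$, and for OTMs $(\tau+\omega)^\omega\leq\beta$ by closure under multiplication (Fact \ref{carl} and the Remark). As $\beta$ is not clockable, it halts before $\beta$. Next compute the lexicographic order $y$ on the finite nonincreasing sequences from $x_e$, which has type $\omega^{\|x_e\|}\geq\omega^\tau$, and make the preparations of Lemma \ref{alarm}. All this ends at a time $\sigma<\beta$. Write $\beta=\sigma+\delta$. Then $\delta\leq\beta$ is a nonzero multiple of $\omega^\omega$.

Suppose $\omega^\tau\geq\beta$. Then $y$ has an initial segment $z$ of type $\delta$. This is $y$ itself, or is specified by an integer which we build into the program. In round $t$ let $n_t$ be the numerically least remaining member of $z$, and then delete the $z$-least remaining member. Something remains at each limit below $\delta$, while every member is deleted before round $\delta$. So $\liminf n_t$ is first $\omega$ at $\delta$. The $\delta$ rounds take at least $\delta$ and at most $\omega^2\cdot\delta=\delta$ steps. By Lemma \ref{alarm} we can halt at time $\sigma+\delta=\beta$, a contradiction. \QED{Lemma \ref{closed}}

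\begin{lemma}\label{list}
If $\beta$ starts a gap, there is a program that lists in turn distinct integers $k_t$ $(t<\beta)$, each before time $\beta$.
\end{lemma}

\pf Simulate all the $P_e$ together, treating time $\tau$ at stage $\tau$. If some $P_e$ halts exactly at time $\tau$, take the least such $e$ and compute $x_e$. Then list the integers $\langle e,n\rangle$, as $n$ runs through the field of $x_e$ in the order $x_e$. Different stages use different $e$, so nothing is listed twice.

One step of all the simulations costs at most $(\tau+\omega)^\omega$ steps. By the bounds of Lemma \ref{write}, the whole of stage $\tau$ costs at most $f(\tau)$ steps, for a fixed nondecreasing $f$ built from $\tau$ and $\omega$ by addition, multiplication and exponentiation. For $\tau<\beta$, stage $\tau$ is thus over by time $f(\tau)\cdot(\tau+1)$, which is below $\beta$ by Lemma \ref{closed}. If $\tau$ is clockable, the list by then has length at least $\tau$. Such $\tau$ are cofinal in $\beta$. \QED{Lemma \ref{list}}

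\noindent\textbf{Proof} of Theorem \ref{main}(b). Suppose $\beta$ starts a gap but is not $\Pi_3$-reflecting. Choose $p\in L_\beta$ and a statement
\[
\varphi(p)\equiv\forall a\,\exists b\,\forall c\ \psi(a,b,c,p),\qquad\psi\in\Delta_0,
\]
true in $L_\beta$ and false in every earlier level containing $p$. We shall clock $\beta$.

We build a chain of end extensions $M_t\cong(L_t,\in)$, where $M_0$ is empty and the elements of $M_t$ are integers $\langle k_u,i\rangle$ with $u<t$. In round $t$, continue the program of Lemma \ref{list} until it lists $k_t$. Compute the satisfaction relation of $M_t$, and from it an enumeration $A_0,A_1,\ldots$ of the subsets of $M_t$ definable with parameters. Whenever $A_i$ is neither an earlier $A_j$ nor the set of members of an element of $M_t$, adjoin $\langle k_t,i\rangle$ with $A_i$ as its set of members. This gives $M_{t+1}$. Bits of the code change only from $0$ to $1$, so at a limit round $\lambda$ the tape holds $M_\lambda=\bigcup_{t<\lambda}M_t$. We identify $p$ with its integer name in $M_\beta$, and build that into the program.

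Call $b$ a \emph{witness for $a$ at $t$} if $a,b,p\in M_t$ and $M_t\models\forall c\,\psi(a,b,c,p)$. Let $b_t(a)$ be the numerically least witness, if there is one. Round $t$ ends by computing
\[
n_t=\text{the least $a\in M_t$ such that $b_t(a)$ and $b_{t+1}(a)$ are not both defined and equal},
\]
except that we put $n_t=0$ while $p\notin M_t$. Once $p\in M_t$, such an $a$ exists for each $t<\beta$, because $\varphi(p)$ fails in $M_t$.

We have inserted fewer than $\omega^3$ steps after each listed integer. So by Lemmas \ref{closed} and \ref{list} every round $t<\beta$ ends before time $\beta$, even with the additions of Lemma \ref{alarm}. Round $t$ cannot begin before time $t$. Hence round $\beta$ is due to begin exactly at time $\beta$.\medskip

\noindent\emph{Claim. For limit $\lambda\leq\beta$: $\ \liminf_{t\to\lambda}n_t=\omega$ if and only if $p\in M_\lambda$ and $M_\lambda\models\varphi(p)$.}\medskip

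\noindent\textbf{Proof} of Claim. The formula $\psi$ is absolute along the chain, and any counterexample $c\in M_\lambda$ appears before $\lambda$. So whether $b$ is a witness for $a$ has the same answer at all sufficiently large $t<\lambda$ as at $\lambda$. Applying this to the finitely many integers up to $b$ gives
\[
b_\lambda(a)=b\iff b_t(a)=b\text{ for all sufficiently large }t<\lambda. \tag{$*$}
\]

Suppose $p\in M_\lambda\models\varphi(p)$. By $(*)$, $b_t(a)$ is eventually defined and constant for each $a\in M_\lambda$. So no integer occurs as $n_t$ cofinally often below $\lambda$, and the liminf is $\omega$.

Conversely suppose the liminf is $\omega$. Then $p\in M_\lambda$. Given $a\in M_\lambda$, choose $u<\lambda$ with $a,p\in M_u$ and $n_t>a$ for all $t\in[u,\lambda)$. Then $b_u(a)$ is defined. By induction $b_t(a)=b_u(a)$ for $u\leq t\leq\lambda$, using $n_t>a$ at successor steps and $(*)$ at limits. Thus $a$ has a witness at $\lambda$. \QED{Claim}

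By the choice of $\varphi(p)$, the least limit at which the liminf is $\omega$ is $\beta$. Lemma \ref{alarm} now gives a program halting at time $\beta$, a contradiction. So only $\Pi_3$-reflecting ordinals start gaps.

In particular the least non-clockable ordinal is $\Pi_3$-reflecting, and by (a) it is the least such ordinal $\alpha_0$. There are clockables beyond it: as in \cite{HL}, simulate all programs and stop after the first stage at which none of them halts. This takes at least $\alpha_0$ steps. \QED{Theorem \ref{main}}

\begin{corollary}
In either multihead model, a supremum of clockable ordinals starts a gap if and only if it is $\Pi_3$-reflecting.
\end{corollary}

\small
\begin{thebibliography}{9}

\bibitem{BDL}
K.~Benjelloun, B.~Durand, and G.~Lafitte.
\newblock Writability power of ITTMs: ordinals and constructible sets.
\newblock Preprint, HAL lirmm-04505369, 2024.

\bibitem{C}
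M.~Carl.
\newblock Clockability for Ordinal Turing Machines.
\newblock In {\em Computability in Europe 2020}, Lecture Notes in Computer Science. Springer, 2020.
\newblock Preprint version: arXiv:1906.10087.

\bibitem{FW}
S-D. Friedman and P.D. Welch.
\newblock Two observations regarding Infinite Time Turing machines.
\newblock In I.~Dimitriou, editor, {\em Bonn International Workshop on Ordinal Computability}, pages 44--48. Hausdorff Centre for Mathematics, Bonn, 2008.

\bibitem{HL}
J.D. Hamkins and A.~Lewis.
\newblock Infinite time Turing machines.
\newblock {\em Journal of Symbolic Logic}, 65(2):567--604, 2000.

\bibitem{K}
P.~Koepke.
\newblock Turing computations on ordinals.
\newblock {\em Bulletin of Symbolic Logic}, 11:377--397, 2005.

\bibitem{RA}
W.~Richter and P.~Aczel.
\newblock Inductive definitions and reflecting properties of admissible ordinals.
\newblock In J.E. Fenstad and P.G. Hinman, editors, {\em Generalized Recursion Theory}, pages 301--381. North-Holland, 1974.

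\bibitem{W00}
P.D. Welch.
\newblock The length of infinite time Turing machine computations.
\newblock {\em Bulletin of the London Mathematical Society}, 32:129--136, 2000.

\bibitem{W09}
P.D. Welch.
\newblock Characteristics of discrete transfinite time Turing machine models: halting times, stabilization times, and normal form theorems.
\newblock {\em Theoretical Computer Science}, 410:426--442, 2009.

\bibitem{W21}
P.D. Welch.
\newblock Characterisations of variant transfinite computational models: Infinite Time Turing, Ordinal Time Turing, and Blum-Shub-Smale machines.
\newblock {\em Computability}, doi:10.3233/COM-200301. arXiv:2012.08001.

\end{thebibliography}

\end{document}
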